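\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\De}{\Delta}

\begin{document}

\title[The elliptic Kajihara transformation]
{A short proof of the elliptic Kajihara transformation on the root system $A_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The elliptic Kajihara transformation, due to Rosengren and to Kajihara and
Noumi, equates two $A_n$ series, summed over simplices of the same size $N$
but of different dimensions. We derive it directly from the classical case
$N=1$, by moving the $N$ units of the summation index from one side to the
other, one at a time. The proof requires no determinant evaluation, no
Jackson summation and no continuation from discrete parameter values.
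\end{abstract}

\maketitle

\section{Introduction}

Since the work of Frenkel and Turaev \cite{ft}, many identities for basic
hypergeometric series have been lifted to identities for theta functions.
The resulting theory of elliptic hypergeometric series includes multiple
series attached to root systems, which are surveyed in \cite{rw}.

A central result for the root system $A_n$ is a transformation between two
sums with unrelated numbers of summation indices. Kajihara \cite{ka} found it
for basic hypergeometric series. The elliptic version, Theorem \ref{t} below,
was obtained independently by Rosengren \cite{r3} and by Kajihara and Noumi
\cite{kn}. Its counterpart for integrals is due to Rains \cite{ra}.

In Section 3 we give a short proof of Theorem \ref{t}. We write down a chain
of sums $S_{N,0},S_{N-1,1},\dots,S_{0,N}$ leading from one side of the
identity to the other. Neighbouring sums are equal because the residues of an
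elliptic function add up to zero. The closest earlier argument is Rosengren's
proof of the elliptic $A_n$ Jackson summation \cite[Theorem~5.1]{r2}, which is
the special case when one side has a single term. Both of our lemmas are in
essence present there. What we add is the chain $S_{r,s}$, which we have not
seen elsewhere, and with which the same two tools give the whole
transformation. In Section 4 we record the identities provided by the
intermediate sums.

\section{Notation}

We follow the conventions of \cite{r3}. For $|p|<1$ and $q\neq 0$, let
$$\theta(x)=\prod_{j=0}^\infty(1-p^jx)(1-p^{j+1}/x),\qquad
(a)_k=\prod_{j=0}^{k-1}\theta(aq^j).$$
When $p\neq 0$, the zeroes of $\theta$ are simple and located at
$p^{\mathbb Z}$, and
\begin{equation}\label{qp}
\theta(px)=\theta(1/x)=-\theta(x)/x.
\end{equation}

The letters $y$ and $u$ stand for elements of $\mathbb Z_{\geq 0}^n$ and
$\mathbb Z_{\geq 0}^m$, respectively, where $m,n\geq 1$. We write $e_k$ for
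the $k$th unit vector, $|y|=y_1+\dots+y_n$ and
$zq^y=(z_1q^{y_1},\dots,z_nq^{y_n})$. The elliptic Weyl denominator is
$$\De(x)=\prod_{1\leq j<k\leq n}x_j\,\theta(x_k/x_j).$$
Since $x_k\theta(x_j/x_k)=-x_j\theta(x_k/x_j)$, for each $k$ we have
\begin{equation}\label{dk}
\De(x)=(\text{a factor independent of }x_k)\times
\prod_{j\neq k}\theta(x_k/x_j).
\end{equation}
Parameters are non-zero and generic, so that no denominator vanishes.

The one theta function identity that we need is the classical elliptic partial
fraction identity, see \cite[p.~451]{ww} and \cite[Section 4]{r2}. We state it
in a symmetric form and include the standard proof.

\begin{lemma}\label{pl}
If $v_1\dotsm v_m=x_1\dotsm x_nb_1\dotsm b_{m+n}$, then
\begin{equation}\label{pf}
\sum_{k=1}^n\frac{\prod_{j=1}^{m+n}\theta(b_jx_k)}
{\prod_{j=1}^m\theta(v_jx_k)\prod_{j\neq k}\theta(x_k/x_j)}
=\sum_{l=1}^m\frac{\prod_{j=1}^{m+n}\theta(v_l/b_j)}
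{\prod_{j=1}^n\theta(v_lx_j)\prod_{j\neq l}\theta(v_l/v_j)}.
\end{equation}
\end{lemma}

\begin{proof}
By continuity, we may take $p\neq 0$. Let
$$g(t)=\frac{\prod_{j=1}^{m+n}\theta(b_jt)}
{\prod_{j=1}^m\theta(v_jt)\prod_{j=1}^n\theta(t/x_j)}.$$
The hypothesis and \eqref{qp} give
$$g(pt)=g(t),\qquad g(1/t)=\frac{\prod_{j=1}^{m+n}\theta(t/b_j)}
{\prod_{j=1}^n\theta(tx_j)\prod_{j=1}^m\theta(t/v_j)}.$$
Thus $\theta'(1)g(t)\,dt/t$ is a meromorphic differential on the torus
$\mathbb C^\ast/p^{\mathbb Z}$, with poles only at the points $x_k$ and
$1/v_l$. Its residue at $x_k$ is the $k$th term on the left of \eqref{pf}.
As $t\mapsto 1/t$ reverses the sign of $dt/t$, its residue at $1/v_l$ is minus
the $l$th term on the right. The sum of all residues is zero.
\end{proof}

\section{The elliptic Kajihara transformation}

We state the transformation in the form given in \cite[Theorem 3.1]{r3}.

\begin{theorem}\label{t}
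Let $N$ be a non-negative integer and suppose that
\begin{equation}\label{bc}
w_1\dotsm w_m=z_1\dotsm z_na_1\dotsm a_{m+n}.
\end{equation}
Then
\begin{equation}\label{te}\begin{split}
&\sum_{|y|=N}\frac{\De(zq^y)}{\De(z)}\prod_{k=1}^n
\frac{\prod_{j=1}^{m+n}(a_jz_k)_{y_k}}
{\prod_{j=1}^m(w_jz_k)_{y_k}\prod_{j=1}^n(qz_k/z_j)_{y_k}}\\
&\qquad=\sum_{|u|=N}\frac{\De(wq^u)}{\De(w)}\prod_{l=1}^m
\frac{\prod_{j=1}^{m+n}(w_l/a_j)_{u_l}}
{\prod_{j=1}^n(w_lz_j)_{u_l}\prod_{j=1}^m(qw_l/w_j)_{u_l}}.
\end{split}\end{equation}
\end{theorem}

For $N=1$ this is Lemma \ref{pl}, and for $m=1$ it is the Jackson summation
of \cite{r2}.

The proof in \cite{r3} starts from that summation and proceeds by induction on
$n$. Each step raises $m$ by two, after which three extra summation indices
must be eliminated. Kajihara and Noumi \cite{kn} use Frobenius's determinant
evaluation to get an identity for sums over subsets. They specialize its
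variables to unions of geometric progressions, which gives \eqref{te} for a
discrete set of $a_j$, and reach general $a_j$ by a quasi-periodicity
argument. For $p=0$ there are also proofs through Macdonald polynomials
\cite{ka}, bilateral series \cite{r1} and wall-crossing \cite{os,yo}.

Our proof uses the weights
$$W_y(z;c)=(q)_{|y|}\,\frac{\De(zq^y)}{\De(z)}
\prod_{k=1}^n\frac{(cz_k)_{y_k}}{\prod_{j=1}^n(qz_k/z_j)_{y_k}},$$
which satisfy an analogue of Pascal's rule for multinomial coefficients. This
rule is implicit in the proof of \cite[Theorem 5.1]{r2}. Up to normalization,
it is also Schlosser's recurrence for elliptic multinomial coefficients
\cite[Section 2]{sc}.

\begin{lemma}\label{wl}
For any function $f$ on $\mathbb Z_{\geq 0}^n$ and any integer $r\geq 0$,
$$\sum_{|y|=r+1}W_y(z;c)f(y)=\sum_{|y|=r}W_y(z;qc)\sum_{k=1}^n
\frac{\theta(q^{-r}cx_k)}{\prod_{j\neq k}\theta(x_k/x_j)}\,f(y+e_k),$$
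where $x=zq^y$.
\end{lemma}

\begin{proof}
Fix $y$ with $|y|=r+1$ and let $x=zq^y$. The coefficient of $f(y)$ on the
right is
$$C=\sum_{k:\,y_k>0}W_{y-e_k}(z;qc)\,
\frac{\theta(q^{-r-1}cx_k)}{\prod_{j\neq k}\theta(q^{-1}x_k/x_j)}.$$
Comparing the weights factor by factor, with the help of \eqref{dk}, we find
$$\frac{W_{y-e_k}(z;qc)}{W_y(z;c)}=\frac{1}{\theta(q^{r+1})}\cdot
\prod_{j\neq k}\frac{\theta(q^{-1}x_k/x_j)}{\theta(x_k/x_j)}\cdot
\frac{\prod_{j\neq k}\theta(cx_j)}{\prod_{j=1}^n\theta(cz_j)}\cdot
\prod_{j=1}^n\theta(x_k/z_j).$$
Hence
$$\frac{C}{W_y(z;c)}=\frac{1}{\theta(q^{r+1})}
\prod_{j=1}^n\frac{\theta(cx_j)}{\theta(cz_j)}\cdot
\sum_{k=1}^n\frac{\theta(q^{-r-1}cx_k)\prod_{j=1}^n\theta(x_k/z_j)}
{\theta(cx_k)\prod_{j\neq k}\theta(x_k/x_j)},$$
where the added terms, those with $y_k=0$, vanish because they contain
$\theta(x_k/z_k)=\theta(1)$. Lemma \ref{pl}, with $m=1$, $v_1=c$ and
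$b=(q^{-r-1}c,1/z_1,\dots,1/z_n)$, evaluates the last sum as
$\theta(q^{r+1})\prod_{j=1}^n\theta(cz_j)/\theta(cx_j)$. Therefore
$C=W_y(z;c)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t}]
Put
$$K(y,u)=\frac{\prod_{j=2}^{m+n}
\left(\prod_{k=1}^n(a_jz_k)_{y_k}\prod_{l=1}^m(w_l/a_j)_{u_l}\right)}
{\prod_{k=1}^n\prod_{l=1}^m(z_kw_l)_{y_k+u_l}}$$
and, for integers $r,s\geq 0$,
\begin{equation}\label{s}
S_{r,s}=\sum_{|y|=r,\ |u|=s}W_y(z;q^sa_1)\,W_u(w;q^r/a_1)\,K(y,u).
\end{equation}
Since $W_0=1$, the identity \eqref{te} multiplied by $(q)_N$ reads
$S_{N,0}=S_{0,N}$. It is therefore enough to show that
\begin{equation}\label{st}
S_{r+1,s}=S_{r,s+1}.
\end{equation}

With $x=zq^y$ and $v=wq^u$, we have
$$\frac{K(y+e_k,u)}{K(y,u)}
=\frac{\prod_{j=2}^{m+n}\theta(a_jx_k)}{\prod_{j=1}^m\theta(v_jx_k)},\qquad
\frac{K(y,u+e_l)}{K(y,u)}
=\frac{\prod_{j=2}^{m+n}\theta(v_l/a_j)}{\prod_{j=1}^n\theta(v_lx_j)}.$$
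Apply Lemma \ref{wl} to the sum over $y$ in $S_{r+1,s}$, where $c=q^sa_1$, and
to the sum over $u$ in $S_{r,s+1}$, where $c=q^r/a_1$. This gives
\begin{align*}
S_{r+1,s}&=\sum_{|y|=r,\ |u|=s}T(y,u)
\sum_{k=1}^n\frac{\prod_{j=1}^{m+n}\theta(b_jx_k)}
{\prod_{j=1}^m\theta(v_jx_k)\prod_{j\neq k}\theta(x_k/x_j)},\\
S_{r,s+1}&=\sum_{|y|=r,\ |u|=s}T(y,u)
\sum_{l=1}^m\frac{\prod_{j=1}^{m+n}\theta(v_l/b_j)}
{\prod_{j=1}^n\theta(v_lx_j)\prod_{j\neq l}\theta(v_l/v_j)},
\end{align*}
where in both lines $b=(q^{s-r}a_1,a_2,\dots,a_{m+n})$ and
$$T(y,u)=W_y(z;q^{s+1}a_1)\,W_u(w;q^{r+1}/a_1)\,K(y,u).$$
By \eqref{bc},
$$x_1\dotsm x_nb_1\dotsm b_{m+n}=q^sz_1\dotsm z_na_1\dotsm a_{m+n}
=v_1\dotsm v_m,$$
so the two inner sums are equal by Lemma \ref{pl}. This proves \eqref{st}.
\end{proof}

Working with generic parameters loses nothing. The denominators in the proof
involve only $p$, $q$, $z$, $w$ and $a_1$, which are unconstrained once
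\eqref{bc} is solved for $a_2$. By continuity, \eqref{te} holds whenever its
terms are defined.

The form of \eqref{s} was suggested by nested contour integrals of the kind
used in \cite{bc}, with the contours moved one at a time from one family of
poles to the other. Passing a difference operator from one set of variables to
another, as $K$ allows us to do, is familiar from the theory of kernel
functions \cite{kn,ru}. The proof does not depend on either theory.

\section{Further transformations}

The intermediate members of the chain also give identities for the series in
Theorem \ref{t}. Let $\Phi_N(z;w;a)$ be the left-hand side of \eqref{te}.
According to \eqref{st},
$$(q)_{r+s}\,\Phi_{r+s}(z;w;a)=S_{r,s}.$$
If we insert
$(z_kw_l)_{y_k+u_l}=(z_kw_l)_{u_l}(z_kw_lq^{u_l})_{y_k}$
in \eqref{s}, the sum over $y$ becomes a series $\Phi_r$ with shifted
parameters. We arrive at the following expansion.

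\begin{corollary}
If \eqref{bc} holds and $r,s$ are non-negative integers, then
\begin{equation*}\begin{split}
\Phi_{r+s}(z;w;a)&=\frac{(q)_r(q)_s}{(q)_{r+s}}\sum_{|u|=s}
\Bigg(\frac{\De(wq^u)}{\De(w)}\prod_{l=1}^m
\frac{(q^rw_l/a_1)_{u_l}\prod_{j=2}^{m+n}(w_l/a_j)_{u_l}}
{\prod_{j=1}^n(w_lz_j)_{u_l}\prod_{j=1}^m(qw_l/w_j)_{u_l}}\\
&\qquad\times\Phi_r(z;wq^u;q^sa_1,a_2,\dots,a_{m+n})\Bigg).
\end{split}\end{equation*}
\end{corollary}

Taking $r=0$ returns Theorem \ref{t}, while $s=1$ gives a contiguous relation
with $m+1$ terms.

\begin{thebibliography}{99}

\bibitem[BC]{bc} A.\ Borodin and I.\ Corwin, \emph{Macdonald processes},
Probab.\ Theory Related Fields 158 (2014), 225--400.

\bibitem[FT]{ft} I.\ B.\ Frenkel and V.\ G.\ Turaev, \emph{Elliptic solutions
of the Yang--Baxter equation and modular hypergeometric functions}, in The
Arnold--Gelfand Mathematical Seminars, Birkh\"auser, Boston, 1997, 171--204.

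\bibitem[K]{ka} Y.\ Kajihara, \emph{Euler transformation formula for multiple
basic hypergeometric series of type $A$ and some applications}, Adv.\ Math.\
187 (2004), 53--97.

\bibitem[KN]{kn} Y.\ Kajihara and M.\ Noumi, \emph{Multiple elliptic
hypergeometric series. An approach from the Cauchy determinant}, Indag.\
Math.\ 14 (2003), 395--421.

\bibitem[OS]{os} R.\ Ohkawa and J.\ Shiraishi, \emph{$K$-theoretic
wall-crossing formulas and multiple basic hypergeometric series},
arXiv:2402.04571.

\bibitem[Ra]{ra} E.\ M.\ Rains, \emph{Transformations of elliptic
hypergeometric integrals}, Ann.\ of Math.\ 171 (2010), 169--243.

\bibitem[R1]{r1} H.\ Rosengren, \emph{Reduction formulae for Karlsson--Minton
type hypergeometric functions}, arXiv:math/0202232.

\bibitem[R2]{r2} H.\ Rosengren, \emph{Elliptic hypergeometric series on root
systems}, Adv.\ Math.\ 181 (2004), 417--447; arXiv:math/0207046.

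\bibitem[R3]{r3} H.\ Rosengren, \emph{New transformations for elliptic
hypergeometric series on the root system $A_n$}, Ramanujan J.\ 12 (2006),
155--166; arXiv:math/0305379.

\bibitem[RW]{rw} H.\ Rosengren and S.\ O.\ Warnaar, \emph{Elliptic
hypergeometric functions associated with root systems}, arXiv:1704.08406.

\bibitem[Ru]{ru} S.\ N.\ M.\ Ruijsenaars, \emph{Zero-eigenvalue eigenfunctions
for differences of elliptic relativistic Calogero--Moser Hamiltonians},
Theoret.\ and Math.\ Phys.\ 146 (2006), 25--33.

\bibitem[S]{sc} M.\ J.\ Schlosser, \emph{An algebra of elliptic commuting
variables and an elliptic extension of the multinomial theorem}, SIGMA 21
(2025), 052; arXiv:2307.12921.

\bibitem[WW]{ww} E.\ T.\ Whittaker and G.\ N.\ Watson, \emph{A Course of
Modern Analysis}, 4th ed., Cambridge University Press, 1927.

\bibitem[Y]{yo} Y.\ Yoshida, \emph{Euler transformation for multiple
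$q$-hypergeometric series from wall-crossing formula of $K$-theoretic vortex
partition function}, arXiv:2401.17198.

\end{thebibliography}

\end{document}
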